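# Monadic Categories over Relational Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which categories arise as the algebras of an accessible monad on relational structures, under the sole proviso that non-empty algebras contain a *loop*, i.e. a point at which all relations hold. The proviso is automatic over sets, partial orders and metric spaces. The categories in question are exactly the locally presentable ones having an object $Z$ that maps to every non-initial object and for which $Z\to 1$ is an effective descent morphism. Moreover, a single base suffices for all of them: directed graphs, or even sets with two subsets. In particular, every locally presentable category with a zero object is monadic over graphs. We then prove a dichotomy for arbitrary locally presentable bases: either all pointed locally presentable categories are monadic over the base, or one explicit finitary category is not. For generalized metric spaces, the first alternative holds precisely when neither reflexivity nor symmetry is required. For additive categories, two metrics suffice but one does not. The monads we construct are ordinary ones, and we show that enrichment cannot be demanded.

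## 1 Introduction

The correspondence between monads and algebraic theories gives computational effects a syntax. Over sets, it comes with an equally basic companion result, due to Lawvere and Linton [18, 19], which says what categories can be specified in this syntax: they are the exact categories with a suitable projective generator. In recent years the syntax has been carried over to partial orders [3] and metric spaces [21]. Ford, Milius and Schröder [11] have extended it to all categories of relational structures axiomatized by Horn theories. In their framework, the arity of an operation is itself a relational structure, so that an operation is defined only on tuples satisfying given constraints. Such operations destroy exactness. This raises the question of which categories the new theories specify, and how the answer depends on the Horn theory.

We answer the first question for all accessible monads whose non-empty algebras contain a loop. This covers every theory with a constant, and every accessible monad on partial orders or metric spaces. It turns out that of the Lawvere–Linton conditions, only one instance of descent survives. Call an object $Z$ an *anchor* if it maps to every non-initial object and $Z\to1$ is an effective descent morphism. Our recognition theorem (Theorem 3.6) states that the categories of algebras of these monads are precisely the locally presentable categories with an anchor. It also states that all of them already occur over directed graphs. For monads with a constant, the condition is just that $0\to 1$ be an effective descent morphism. Thus every Grothendieck abelian category, with or without projectives, is monadic over graphs. So are simplicial sets, Banach spaces and complete metric spaces.

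The proof replaces a system of equations $s(z)=t(z)$ by the graphs of $s$ and $t$, so that solutions become the points in the intersection of two subsets. A quotient that splits in sets with two subsets then lifts all solutions. Descent allows us to control an entire locally presentable category by a single such system.

As to the second question, we call a base *universal* if every pointed locally presentable category is monadic over it. We show that universality is decided by one finitary category, and in fact by one equivalence relation on three points (Theorem 5.2). We use this to classify the standard categories of generalized metric spaces (Corollary 5.5). Partial orders and metric spaces are not universal. For additive categories, the obstruction is that distances are linearly ordered (Theorem 5.6).

**Related Work.** Recognition theorems in the style of Lawvere have been proved for ordered algebras by Kurz and Velebil [17], by Adámek and Rosický [7], and by Adámek, Dostál and Velebil [2]. Adámek [1] proves one for quantitative algebras. These results concern enriched categories and operations of discrete arity, and they retain a form of exactness. We allow arbitrary arities and work with ordinary categories and monads. Ordinary accessible monads have presentations by operations and equations due to Kelly and Power [16], made fully syntactic by Kawase [14]. The enriched monads of [11] are a special case.

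Monadicity over (multi)graphs goes back to Burroni [9]. Kelly and Le Creurer [15] and Adámek and Kelly [4] study it for categories with chosen limits, where it mostly fails. Their results concern the usual underlying-graph functor, whereas we are free to choose the functor. The classical full embeddings into graphs [23] express a different kind of universality, as they need not have adjoints.

The condition that $0\to1$ be an effective descent morphism is central in the work of Janelidze [12] and of Mantovani and Messora [20]. There it characterizes protomodular categories that are monadic over *some* pointed protomodular category. That the base can be fixed once and for all appears to be new. We also use Duskin's refinement of Beck's theorem [10], and the idea, studied by Adámek and Rosický [6], that injectivity classes are closed under pure quotients.

Proofs are given in full in the appendix.

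## 2 Preliminaries

We work with the axiom of choice. Full subcategories are closed under isomorphisms. Initial and terminal objects are written $0$ and $1$, and a category is *pointed* if $0\cong 1$.

**Locally Presentable Categories.** A functor between locally presentable categories is *accessible* if it preserves $\lambda$-directed colimits for some regular cardinal $\lambda$. By a *limit class* in a locally presentable category we mean a full subcategory closed under limits and, for some $\lambda$, under $\lambda$-directed colimits. We use the following facts from [5].

- **(F1)** A functor between locally presentable categories is a right adjoint iff it is accessible and preserves limits (Theorem 1.66).
- **(F2)** The algebras of an accessible monad on a locally presentable category form a locally presentable category (Theorem 2.78 and the remark following it).
- **(F3)** A limit class is reflective and locally presentable (Corollary 2.48). It consists of the objects injective with respect to some *set* of morphisms (Theorem 4.8).
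- **(F4)** In a locally $\lambda$-presentable category, every object $X$ is the colimit of the canonical diagram of all $D\to X$ with $D$ $\lambda$-presentable (Proposition 1.22).

**Monads.** A category $\mathscr K$ is *monadic over* $\mathscr C$ if there exists a monadic functor $\mathscr K\to\mathscr C$. If both are locally presentable, the monad is accessible by (F1). Monads are not assumed to be enriched.

A pair $f,g\colon X'\to X$ is *contractible* if there is $\tau\colon X\to X'$ such that
$$f\cdot\tau=\mathsf{id}\qquad\text{and}\qquad g\cdot\tau\cdot f=g\cdot\tau\cdot g .$$
Splitting the idempotent $g\cdot\tau$ as $\sigma\cdot e$ with $e\cdot\sigma=\mathsf{id}$ then yields a *split coequalizer* $e$ of $f,g$, which every functor preserves.

An equivalence relation $f,g\colon R\to X$ is contractible iff it has a *selector*. This is a morphism $\rho\colon X\to X$ such that $\rho\cdot f=\rho\cdot g$ and $\langle\mathsf{id},\rho\rangle$ factors through $R$. In other words, $\rho$ picks a representative from each class.

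A pair is *$U$-contractible* if its image under the functor $U$ is contractible. By Beck's theorem [8], a right adjoint $U$ between locally presentable categories is monadic iff it is conservative (reflects isomorphisms) and preserves coequalizers of $U$-contractible pairs. It suffices to test equivalence relations:

**Lemma 2.1** (Duskin [10]). *A conservative right adjoint $U$ between locally presentable categories is monadic if it preserves coequalizers of $U$-contractible equivalence relations.*

**Descent.** A *descent datum* for an object $Z$ is an object $D$ with morphisms $\ell\colon D\to Z$ and $\xi\colon D\times Z\to D$ such that, in terms of generalized elements,
$$\ell(\xi(d,z))=z,\qquad \xi(d,\ell(d))=d,\qquad \xi(\xi(d,z),z')=\xi(d,z').$$
Each object $X$ gives a *canonical* descent datum on $X\times Z$, with $\ell(x,z)=z$ and $\xi((x,z),z')=(x,z')$. We call $Z$ a *descent object* if $Z\to 1$ is an effective descent morphism [13]. Explicitly, this means:

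- **(D1)** For every $X$, the projection $X\times Z\to X$ is a coequalizer of the two projections $X\times Z\times Z\to X\times Z$.
- **(D2)** Every descent datum for $Z$ is isomorphic to a canonical one.

The terminal object is always a descent object.

## 3 Categories of Relational Algebras

As in [11], a *relational signature* $\Pi$ is a set of relation symbols of finite positive arity. A tuple in the relation $\alpha$ of a $\Pi$-structure is an *$\alpha$-edge*. A *Horn theory* $\mathscr H$ over $\Pi$ is a set of implications, each with a possibly infinite set of edges as premisses and an edge or an equation as conclusion. Its models and their relation-preserving maps form a limit class $\mathbf{Str}(\mathscr H)$ in the category $\mathbf{Str}(\Pi)$ of all $\Pi$-structures.

A *loop* in a structure is a point $x$ such that $\alpha(x,\dots,x)$ holds for all $\alpha\in\Pi$. Equivalently, it is a morphism from $1$. We call $\mathscr H$ *reflexive* if all points of all models are loops.

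**Example 3.1.**

1. $\mathbf{Gra}$ is the category of *graphs*, i.e. sets with one binary relation.
2. $\mathbf{Sub}$ is the category of sets with two subsets $P$ and $Q$. The loops are the elements of $P\cap Q$. We write $\mathbf{Sub}_*$ for the pointed category $1/\mathbf{Sub}$, whose objects have a distinguished loop, the *base point*.
3. For a complete lattice $L$, an *$L$-valued relation* is a set $X$ with a map $d\colon X\times X\to L$. Morphisms are non-expansive maps. These are the models of a Horn theory with relations $\alpha_r$ for $r\in L$, read as $d(x,y)\le r$. Adding further axioms yields a *Horn class* of $L$-valued relations. An $L$-valued relation is *reflexive* if $d(x,x)=\bot$ and *symmetric* if $d(x,y)=d(y,x)$. The categories $\mathbf{Pos}$ of partial orders and $\mathbf{Met}$ of $1$-bounded metric spaces are Horn classes of reflexive relations, for $L=\{\bot<\top\}$ and $L=[0,1]$, respectively.

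**Remark 3.2.** Let $\mathscr K$ be locally presentable. By (F1), a functor $W\colon\mathscr K\to\mathbf{Str}(\mathscr H)$ is a right adjoint if the sets of points and of $\alpha$-edges of $WX$ are accessible limit-preserving functors of $X$.

Conversely, if $W$ is a right adjoint, these functors are representable. So there are objects $G$, $G_\alpha$ and morphisms $\delta_1,\dots,\delta_n\colon G\to G_\alpha$, for $\alpha$ of arity $n$, with the following property. The points of $WX$ are the morphisms $G\to X$, and the $\alpha$-edges are the tuples $(y\cdot\delta_1,\dots,y\cdot\delta_n)$, for a unique $y\colon G_\alpha\to X$.

**Definition 3.3.** A monad on $\mathbf{Str}(\mathscr H)$ is *looped* if each of its non-empty algebras contains a loop. It *has a constant* if its initial algebra, and hence every algebra, contains a loop.

The latter term agrees with [11], where a constant symbol is interpreted by a morphism from $1$. If $\mathscr H$ is reflexive, then all monads on $\mathbf{Str}(\mathscr H)$ are looped.

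**Definition 3.4.** An *anchor* in a locally presentable category is a descent object that has a morphism to every non-initial object.

Anchors arise from loops through the following form of the familiar fact that split epimorphisms are effective for descent.

**Proposition 3.5.** *Let $U\colon\mathscr K\to\mathscr C$ be a monadic functor between locally presentable categories. If there is a morphism $1\to UZ$, then $Z$ is a descent object.*

Our main result says that there is no further restriction.

**Theorem 3.6** (Recognition). *The following are equivalent for a category $\mathscr K$.*

1. *$\mathscr K$ is locally presentable and has an anchor.*
2. *$\mathscr K$ is equivalent to the category of algebras of a looped accessible monad on $\mathbf{Gra}$.*
3. *The same holds with $\mathbf{Sub}$ in place of $\mathbf{Gra}$.*
4. *The same holds with $\mathbf{Str}(\mathscr H)$ in place of $\mathbf{Gra}$, for some Horn theory $\mathscr H$.*

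*The four statements remain equivalent if (1) requires that $0$ be a descent object and (2)–(4) require that the monad have a constant.*

**Example 3.7.** The following categories are monadic over $\mathbf{Gra}$ and over $\mathbf{Sub}$.

1. All pointed locally presentable categories. These include Grothendieck abelian categories, Banach spaces with linear contractions, and the pointed objects of any Grothendieck topos.
2. All locally presentable categories in which every non-initial object has a morphism from $1$. These include small categories, simplicial sets and complete metric spaces.
3. The algebras of any accessible monad on $\mathbf{Pos}$ or $\mathbf{Met}$.
4. The algebras of any accessible monad on $\mathbf{Cat}$, such as categories with chosen limits of a given set of shapes. The free algebra on $1$ is an anchor by Proposition 3.5. So the negative results of [4] depend on the choice of the forgetful functor.

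On the other hand, $\mathbf{Set}\times\mathbf{Set}$ has no anchor. An object mapping to both $(1,\emptyset)$ and $(\emptyset,1)$ is initial, and then violates (D1).

## 4 Coding Equations by Loops

We now construct the monadic functors in Theorem 3.6. First we present a category with an anchor by a single system of equations. Then we turn the solutions of that system into loops.

**Test Algebras.** Let $\mathcal V$ be a variety of single-sorted finitary algebras in the classical sense.

**Definition 4.1.** A *test algebra* for a limit class $\mathscr L\subseteq\mathcal V$ is a non-empty algebra $A\in\mathcal V$ with the following properties.

- **(T1)** $A$ has a homomorphism to every non-empty algebra in $\mathscr L$.
- **(T2)** Let $c\colon X\to Y$ be a surjective homomorphism with $X\in\mathscr L$. If every homomorphism $A\to Y$ lifts along $c$, then $Y\in\mathscr L$.

For (T2) alone, one could take the coproduct of the domains of a set of morphisms as in (F3). However, these domains need not map to the algebras in $\mathscr L$. Descent allows us to discard those that do not map to the anchor.

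**Proposition 4.2.** *Let $\mathscr K$ be locally presentable with anchor $Z$. Then there are a monoid $M$, a limit class $\mathscr L$ of right $M$-sets, an equivalence $N\colon\mathscr K\to\mathscr L$, and a test algebra for $\mathscr L$ that has a homomorphism to $NZ$.*

**The Basic Relation.** Next we isolate the only way in which an equivalence relation in $\mathbf{Sub}$ can fail to have a selector.

**Definition 4.3.** Let $B_0=\{0,\mathsf p,\mathsf q\}$, with $P=\{0,\mathsf p\}$, $Q=\{0,\mathsf q\}$ and base point $0$. The *basic relation* $R_0\rightrightarrows B_0$ is the equivalence relation with classes $\{0\}$ and $\{\mathsf p,\mathsf q\}$, regarded as a substructure of $B_0\times B_0$. A functor $W$ defined on $\mathbf{Sub}$ or $\mathbf{Sub}_*$ is *sensitive* if the basic relation is not $W$-contractible.

**Example 4.4.**

1. The identity functors of $\mathbf{Sub}$ and $\mathbf{Sub}_*$ are sensitive. A selector would have to represent $\{\mathsf p,\mathsf q\}$ by a loop, and this class contains none.
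2. The right adjoint $W\colon\mathbf{Sub}\to\mathbf{Gra}$ given by $W(X,P,Q)=(X,P\times Q)$ is sensitive. Since $(\mathsf p,\mathsf q)$ is an edge, a selector would again have to represent $\{\mathsf p,\mathsf q\}$ by a loop. Note that $WY$ has the same loops as $Y$.

**Lemma 4.5.** *Let $Y$ be an object of $\mathbf{Sub}$ that has a loop, or an object of $\mathbf{Sub}_*$. Let $R$ be an equivalence relation on the set $Y$, regarded as a substructure of $Y\times Y$. If $R$ is $W$-contractible for a sensitive functor $W$, then $R$ is contractible.*

**Constructing Monadic Functors.** Let $A$ be a test algebra for $\mathscr L\subseteq\mathcal V$. Present $A$ by a non-empty set $J$ of generators and equations $s_i=t_i$ for $i\in I$. The terms define maps $s,t\colon X^J\to X^I$ for each algebra $X$. We define $\Phi\colon\mathcal V\to\mathbf{Sub}$ by
$$\Phi X=X^J\times X^I,\qquad P=\{(z,s(z))\mid z\in X^J\},\qquad Q=\{(z,t(z))\mid z\in X^J\}.$$
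The loops of $\Phi X$ correspond to the homomorphisms $A\to X$. Hence a homomorphism from $A$ to the initial object of $\mathscr L$, if there is one, makes $\Phi$ into a functor $\mathscr L\to\mathbf{Sub}_*$.

**Theorem 4.6** (Coding). *Let $\mathscr C$ be locally presentable and let $W\colon\mathbf{Sub}\to\mathscr C$ be a sensitive right adjoint. Then $W\Phi\colon\mathscr L\to\mathscr C$ is monadic. If $A$ maps to the initial object of $\mathscr L$, the same holds for every sensitive right adjoint $W\colon\mathbf{Sub}_*\to\mathscr C$.*

Note that $W$ itself need not be monadic. Theorem 3.6 follows by combining Propositions 3.5 and 4.2 with Example 4.4 and Theorem 4.6.

In general, the sets $I$ and $J$ are infinite, so the rank of the monad may exceed the presentability rank of the category. For finite specifications it does not.

**Corollary 4.7.** *Let $\mathscr L\subseteq\mathcal V$ be defined by finitely many sentences $\forall x\,(\varphi(x)\Rightarrow\exists!\,y\;\psi(x,y))$. Here $x,y$ are finite, possibly empty, tuples, and $\varphi,\psi$ are finite conjunctions of equations. If every algebra in $\mathscr L$ has a one-element subalgebra, then $\mathscr L$ is equivalent to the category of algebras of a finitary monad on $\mathbf{Gra}$.*

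**Example 4.8.**

1. Reduced commutative rings have the test algebra $\mathbb Z[x]/(x^2)$. So a monadic functor to $\mathbf{Sub}$ is obtained by sending a ring $X$ to the plane $X\times X$, with the parabola $\{(x,x^2)\}$ and the axis $\{(x,0)\}$ as the two subsets.
2. Groups without involutions are defined by $x^2=1\Rightarrow x=1$. By Corollary 4.7 they are the algebras of a finitary monad on $\mathbf{Gra}$.

The second example explains why Theorem 3.6 concerns ordinary monads. Recall from [11] that $\mathbf{Str}(\mathscr H)$ is closed monoidal, with the pointwise relations on the internal hom $[X,Y]$.

**Proposition 4.9.** *The category of groups without involutions is not equivalent to the category of algebras of an enriched accessible monad on $\mathbf{Str}(\mathscr H)$, for any Horn theory $\mathscr H$.*

## 5 Universal Base Categories

We turn to the question of which bases can replace $\mathbf{Gra}$.

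**Definition 5.1.** A locally presentable category is *universal* if every pointed locally presentable category is monadic over it.

Let $\mathbf{Test}$ be the category of objects $X$ of $\mathbf{Sub}_*$ equipped with a function $\theta\colon P\cap Q\to X$ that fixes the base point. Its morphisms are the $\mathbf{Sub}_*$-morphisms commuting with $\theta$. It is pointed and locally finitely presentable.

**Theorem 5.2** (Dichotomy). *The following are equivalent for a locally presentable category $\mathscr C$.*

1. *Every locally presentable category in which $0$ is a descent object is monadic over $\mathscr C$.*
2. *$\mathscr C$ is universal.*
3. *$\mathbf{Test}$ is monadic over $\mathscr C$.*
4. *There is a sensitive right adjoint $\mathbf{Sub}_*\to\mathscr C$.*

**Example 5.3.** A sensitive right adjoint on $\mathbf{Sub}$ yields one on $\mathbf{Sub}_*$ by forgetting the base point. This gives the following universal categories.

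1. Transitive relations, since $P\times Q$ is transitive.
2. $L$-valued relations, for any non-trivial $L$. Put $d=\bot$ on $P\times Q$ and $d=\top$ elsewhere.
3. Sets with one partial unary operation. Equip $X\times X$ with the operation $(x,y)\mapsto(y,x)$, defined on $P\times Q$. A selector would represent the class of $(\mathsf p,\mathsf q)$ and $(\mathsf q,\mathsf p)$ by a fixed point, and there is none in that class.

### 5.1 Generalized Metric Spaces

Condition (4) is also concrete enough to be refuted for all right adjoints at once.

**Theorem 5.4.**

1. *If $\mathscr H$ is reflexive, then $\mathbf{Str}(\mathscr H)$ is not universal.*
2. *If $L$ is a complete chain, then no Horn class of symmetric $L$-valued relations is universal.*

Mio, Sarkis and Vignudelli [22] consider *generalized metric spaces*. These are $[0,1]$-valued relations subject to a chosen subset of five axioms: reflexivity, symmetry, separation ($d(x,y)=0\Rightarrow x=y$), the triangle inequality, and the strong triangle inequality $d(x,z)\le d(x,y)\vee d(y,z)$.

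**Corollary 5.5.** *A category of generalized metric spaces is universal iff neither reflexivity nor symmetry is among the chosen axioms.*

Reflexive bases may still be universal for additive categories. Call an $L$-valued relation *ultrametric* if it is reflexive and symmetric and satisfies the strong triangle inequality.

**Theorem 5.6.** *Let $\mathscr C$ be a Horn class of reflexive $L$-valued relations.*

1. *If $L$ is a chain, then the category of torsion abelian groups is not monadic over $\mathscr C$.*
2. *Let $a,b\in L$ be incomparable. Suppose that $\mathscr C$ contains all ultrametric relations in which the distances between distinct points lie in $\{a\wedge b,\,a,\,b,\,a\vee b\}$. Then every additive locally presentable category is monadic over $\mathscr C$.*

**Remark 5.7.** In particular, all additive locally presentable categories are monadic over the ultrametric $L$-valued relations iff $L$ is not a chain. Taking $L=[0,1]^2$, $a=(\tfrac12,1)$ and $b=(1,\tfrac12)$, we see that every Grothendieck abelian category is monadic over sets with *two* metrics. In contrast, torsion abelian groups admit no monadic functor at all to $\mathbf{Met}$ or $\mathbf{Pos}$.

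## 6 Conclusions

We have characterized the categories of algebras of looped accessible monads on relational structures by local presentability and one descent condition. All of them occur over graphs. Whether another base is equally expressive for pointed categories is decided by the basic relation on three points.

Several questions are not settled here. We do not characterize the categories monadic over $\mathbf{Gra}$ when non-empty algebras without loops are allowed. For $\mathbf{Pos}$ and $\mathbf{Met}$ individually, Theorems 5.4 and 5.6 give obstructions but no full description. The same is true of Proposition 4.9 for enriched monads. Finally, we do not know whether universality is decidable for finite Horn theories.

## A Details for Section 2

**Proof of Lemma 2.1.** We include the argument for the form of the result that we need. Since $U$ is conservative and preserves finite limits, it is faithful and reflects equivalence relations.

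Let $f,g\colon X'\to X$ be $U$-contractible via $\tau$, and let $e$ be the split coequalizer of $Uf,Ug$, with $Ug\cdot\tau=\sigma\cdot e$. Let $a_1,a_2\colon K\to X'$ be the kernel pair of $g$, and put
$$h=\langle f\cdot a_1,f\cdot a_2\rangle\colon K\to X\times X.$$
Let $m=\langle m_1,m_2\rangle\colon E\to UX\times UX$ be the kernel pair of $e$. As $e\cdot Uf=e\cdot Ug$, we have $Uh=m\cdot k$ for some $k\colon UK\to E$. The morphism $k$ has the section $\langle\tau\cdot m_1,\tau\cdot m_2\rangle$.

Thus $U$ maps the kernel pair of $h$ to the kernel pair of the split epimorphism $k$, which is contractible with coequalizer $k$. By hypothesis, $U$ preserves the coequalizer $c\colon K\to R$ of the kernel pair of $h$. So $h=r\cdot c$ with $Ur\cong m$. It follows that $r\colon R\to X\times X$ is a $U$-contractible equivalence relation. By hypothesis again, its coequalizer $c'$ satisfies $Uc'\cong e$.

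Faithfulness gives $c'\cdot f=c'\cdot g$. Any morphism coequalizing $f,g$ coequalizes the two components of $h$. Since $c$ is epic, it then coequalizes those of $r$. Hence $c'$ is the coequalizer of $f,g$, and $U$ preserves it. Beck's theorem applies. ∎

## B Details for Section 3

**Proof of Proposition 3.5.** Fix $z_0\colon 1\to UZ$. We use generalized elements in $\mathscr C$ and omit $U$ on morphisms.

(D1): The image under $U$ of $X\times Z\times Z\rightrightarrows X\times Z\to X$ is a split coequalizer, via $\tau(x,z)=(x,z,z_0)$ and $\sigma(x)=(x,z_0)$. By Beck's theorem, the original diagram is a coequalizer.

(D2): Let $(D,\ell,\xi)$ be a descent datum. The pair $\pi_1,\xi\colon D\times Z\to D$ is $U$-contractible via $\tau(d)=(d,z_0)$, because $\xi(\xi(d,z),z_0)=\xi(d,z_0)$. So $U$ preserves its coequalizer $c\colon D\to X$, and $Uc$ has a section $\sigma$ with $\sigma(c(d))=\xi(d,z_0)$.

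Now $\langle c,\ell\rangle\colon D\to X\times Z$ is a morphism of descent data. Its image under $U$ has the inverse $(x,z)\mapsto\xi(\sigma(x),z)$, since
$$\xi(\sigma(c(d)),\ell(d))=\xi(d,\ell(d))=d,\qquad c(\xi(\sigma(x),z))=x,\qquad \ell(\xi(\sigma(x),z))=z .$$
As $U$ is conservative, $\langle c,\ell\rangle$ is an isomorphism. ∎

**Proof of Theorem 3.6.** We use Proposition 4.2 and Theorem 4.6, which are proved independently in Appendix C. Both (2) and (3) trivially imply (4).

(4)⇒(1): By (F2), $\mathscr K$ is locally presentable. The free algebra $Z$ on $1$ has a loop, so it is a descent object by Proposition 3.5. It maps to every algebra with a loop, hence to every non-empty algebra. An empty algebra is initial, since the homomorphism into it from the initial algebra is then a map between empty structures. So $Z$ is an anchor. If the monad has a constant, then Proposition 3.5 applies to the initial algebra.

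(1)⇒(2),(3): By Proposition 4.2, we may replace $\mathscr K$ with a limit class $\mathscr L$ having a test algebra $A$. Let $W$ be the identity on $\mathbf{Sub}$ or the functor to $\mathbf{Gra}$ in Example 4.4. By Theorem 4.6, $W\Phi$ is monadic, and the monad is accessible by (F1).

If $W\Phi X$ is non-empty, then so is $X$, because $J\ne\emptyset$. Then $W\Phi X$ has a loop by (T1). If $0$ is a descent object, we take it as the anchor. Then $A$ maps to the initial object of $\mathscr L$, so the monad has a constant. ∎

## C Details for Section 4

**Proof of Proposition 4.2.** Let $\mathscr K$ be locally $\lambda$-presentable. In this proof, call an object *small* if it is $\lambda$-presentable and has a morphism to $Z$. Let $G$ be the coproduct of $Z$ and a set of representatives of the small objects. Then there are morphisms $Z\to G\to Z$.

Every small object $D$ is of one of two kinds.

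- There is a morphism $Z\to D$. Then $D$ is a retract of $G$: use the identity on the summand $D$, and map all other summands to $D$ via $Z$.
- There is no morphism $Z\to D$. Then $D$ is initial, since $Z$ is an anchor, and there is no morphism $G\to D$.

Put $M=\mathscr K(G,G)$, and regard $NX=\mathscr K(G,X)$ as a right $M$-set. The functor $N$ is accessible and preserves limits, and $NZ\neq\emptyset$.

*Step 1: If $X$ has a morphism to $Z$, then every homomorphism $\varphi\colon NX\to NY$ is $Nh$ for a unique $h\colon X\to Y$.*

For $x\colon D\to X$ with $D$ small, there is a unique $x^\varphi\colon D\to Y$ such that
$$x^\varphi\cdot g=\varphi(x\cdot g)\qquad\text{for all }g\colon G\to D. \tag{C.1}$$
For $D$ of the second kind this is trivial. For $D$ of the first kind, choose $i\colon D\to G$ and $r\colon G\to D$ with $r\cdot i=\mathsf{id}$. Then $x^\varphi=\varphi(x\cdot r)\cdot i$ satisfies (C.1) because $i\cdot g\in M$, and it is unique because $r$ is epic.

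Uniqueness gives $(x\cdot u)^\varphi=x^\varphi\cdot u$ for every morphism $u$ between small objects. Every $\lambda$-presentable object with a morphism to $X$ is small. So by (F4) there is a unique $h\colon X\to Y$ with $h\cdot x=x^\varphi$ for all such $x$.

Let $g\colon G\to X$, and let $u\colon D\to G$ with $D$ $\lambda$-presentable, hence small. The morphism $\varphi(g)\cdot u$ satisfies (C.1) for $x=g\cdot u$. Therefore $h\cdot g\cdot u=\varphi(g)\cdot u$. By (F4) we get $h\cdot g=\varphi(g)$, that is, $Nh=\varphi$. Conversely, $Nh'=\varphi$ implies $h'\cdot x=x^\varphi$ by (C.1), so $h'=h$.

*Step 2: $N$ is full and faithful.*

For arbitrary $X$, the diagram $X\times Z\times Z\rightrightarrows X\times Z\to X$ is a coequalizer by (D1). Its image under $N$ is a coequalizer too, since $N$ preserves products and $NZ\ne\emptyset$. Step 1 applies to $X\times Z$ and $X\times Z\times Z$. Hence $\mathscr K(X,Y)\to\hom(NX,NY)$ is the map induced between the equalizers of two isomorphic parallel pairs, and so it is bijective.

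It follows that the essential image $\mathscr L$ of $N$ is a limit class of $M$-sets.

*Step 3: The test algebra.*

By (F3), $\mathscr L$ consists of the $M$-sets injective with respect to a set of homomorphisms $m_k\colon D_k\to D_k'$. Let $A$ be the coproduct of the free $M$-set $M$ and of those $D_k$ that have a homomorphism to $NZ$. Then $A$ is non-empty and maps to $NZ$. If $NX\ne\emptyset$, then there are morphisms $Z\to G\to X$, so $A$ maps to $NX$. This proves (T1).

For (T2), let $c\colon NX\to Y$ be surjective, and suppose that every homomorphism $A\to Y$ lifts along $c$. If $NX$ is empty, then $Y=NX$ and we are done. Otherwise $A$ maps to $Y$. So every homomorphism from a summand of $A$ to $Y$ extends to $A$, and therefore lifts along $c$.

We claim that $Y\times NZ\in\mathscr L$. Let $\langle y,z\rangle\colon D_k\to Y\times NZ$. The existence of $z$ shows that $D_k$ is a summand of $A$, so $y=c\cdot x$ for some $x\colon D_k\to NX$. Both $x$ and $z$ extend along $m_k$, since $NX$ and $NZ$ lie in $\mathscr L$. Hence $\langle y,z\rangle$ extends along $m_k$, which proves the claim.

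Since $N$ is full, faithful and product-preserving, the canonical descent datum for $NZ$ on $Y\times NZ$ comes from a descent datum for $Z$ in $\mathscr K$. By (D2), there are $X'\in\mathscr K$ and an isomorphism of canonical descent data
$$Y\times NZ\longrightarrow NX'\times NZ .$$
Compatibility with $\ell$ says that it has the form $(y,z)\mapsto(\beta(y,z),z)$. Compatibility with $\xi$ says that $\beta(y,z)$ does not depend on $z$. As $NZ\ne\emptyset$, the map $\beta$ induces an isomorphism $Y\cong NX'$ of $M$-sets. So $Y\in\mathscr L$. ∎

**Proof of Lemma 4.5.** Fix a loop $o\in Y$, namely the base point in the pointed case.

Suppose first that every class of $R$ meeting both $P$ and $Q$ contains a loop. Then each class has an element lying in all those of the sets $P,Q$ that the class meets. Choose such an element in each class, and choose $o$ in its own class. This defines a selector.

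Otherwise, some class $S$ contains points $p'\in P$ and $q'\in Q$ but no loop. Define $i\colon B_0\to Y$ by $0\mapsto o$, $\mathsf p\mapsto p'$ and $\mathsf q\mapsto q'$. Define $j\colon Y\to B_0$ by
$$j(y)=\begin{cases}\mathsf p& y\in S\cap P,\\ \mathsf q& y\in S\setminus P,\\ 0& y\notin S.\end{cases}$$
Since $S$ contains no loop, both maps are morphisms and $j\cdot i=\mathsf{id}$. Both respect the equivalence relations, so they induce morphisms $\bar i\colon R_0\to R$ and $\bar j\colon R\to R_0$. If $\tau$ contracts $WR\rightrightarrows WY$, then $W\bar j\cdot\tau\cdot Wi$ contracts $WR_0\rightrightarrows WB_0$. This contradicts sensitivity, so the second case does not occur. ∎

**Proof of Theorem 4.6.** We treat the unpointed and the pointed case together, and verify the hypotheses of Lemma 2.1.

*Right adjointness.* The underlying set of $\Phi X$ is $X^{J+I}$, and the subsets $P$ and $Q$ are naturally isomorphic to $X^J$. So $\Phi$, restricted to $\mathscr L$, is accessible and preserves limits. By (F1) it is a right adjoint, and hence so is $W\Phi$.

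*Conservativity.* Let $F$ be left adjoint to $W$. We first show that some $F\Gamma$ has a point that is not a loop. Suppose not. Since $B_0$ and $R_0$ have exactly one loop each, there is then exactly one morphism from any $F\Gamma$ to each of them. So $WB_0$ and $WR_0$ are terminal, contradicting sensitivity.

Fix such a $\Gamma$. The set $\mathscr C(\Gamma,W\Phi X)\cong\hom(F\Gamma,\Phi X)$ is, naturally in $X$, a product indexed by the points of $F\Gamma$ (omitting the base point in the pointed case). Each factor is $\Phi X$, $P$, $Q$ or $P\cap Q$. At least one factor is of the first three kinds, and so is a power of $X$ with non-empty exponent. If $X$ is empty, then the product is empty. If $X$ is non-empty, then all factors are non-empty by (T1).

Now let $f\colon X\to X'$ in $\mathscr L$ be such that $W\Phi f$ is invertible. Then $X$ and $X'$ are both empty or both non-empty. In the second case, a product of maps between non-empty sets is bijective, so each of these maps is bijective. Hence a non-empty power of $f$ is bijective, and $f$ is an isomorphism.

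*Coequalizers.* Let $R\rightrightarrows X$ be a $W\Phi$-contractible equivalence relation in $\mathscr L$. It is a congruence on the algebra $X$. If $X$ is empty, its coequalizer is the identity and is trivially preserved. So assume that $X$ is non-empty, and let $c\colon X\to Y=X/R$ be the quotient in $\mathcal V$.

Terms are evaluated componentwise in $R$. Thus $\Phi R$ is the kernel of the map $\Phi c$, with the substructure inherited from $\Phi X\times\Phi X$. By (T1), $\Phi X$ has a loop. By Lemma 4.5, $\Phi R$ has a selector $\rho$.

The map $\Phi c$ is surjective. It maps $P$ onto $P$ and $Q$ onto $Q$, because every $z\in Y^J$ lifts to $X^J$. Hence $\rho=\sigma\cdot\Phi c$ for a morphism $\sigma\colon\Phi Y\to\Phi X$, and $\sigma$ is a section of $\Phi c$. (In the pointed case, the base point of $\Phi Y$ is the image of that of $\Phi X$.) So $\Phi c$ is a split coequalizer of $\Phi R\rightrightarrows\Phi X$.

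The morphism $\sigma$ sends loops to loops. Therefore every homomorphism $A\to Y$ lifts along $c$, and $Y\in\mathscr L$ by (T2). Thus $c$ is the coequalizer of $R$ in $\mathscr L$. The functor $W\Phi$ preserves it, since $\Phi c$ is a split coequalizer. ∎

**Proof of Corollary 4.7.** The class $\mathscr L$ is closed under limits and directed colimits. For each defining sentence, take the two systems of equations
$$\varphi(x)\qquad\text{and}\qquad\varphi(x)\wedge\psi(x,y)\wedge\psi(x,y').$$
Let $A$ be presented by all these systems, in pairwise disjoint variables, together with one further generator. One-element subalgebras give (T1).

Let $c\colon X\to Y$ be as in (T2). Then $Y$ has a one-element subalgebra. So every solution in $Y$ of one of the systems extends to a homomorphism $A\to Y$, and therefore lifts to a solution in $X$. Lifting solutions of the first system gives the existence of $y$ in $Y$. Lifting solutions of the second gives its uniqueness. Thus $Y\in\mathscr L$.

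Since $I$ and $J$ are finite, $\Phi$ preserves directed colimits. So does the functor $W\colon\mathbf{Sub}\to\mathbf{Gra}$ of Example 4.4. Now apply Theorem 4.6. ∎

**Proof of Proposition 4.9.** Let $\mathscr K$ be the category of groups without involutions. It is closed under amalgamated free products, since an element of finite order in such a product is conjugate into a factor. Suppose that $U\colon\mathscr K\to\mathbf{Str}(\mathscr H)$ is monadic, with an enriched monad.

Fix a relation symbol $\alpha$ of arity $n$, and let $\Gamma$ be the free model on one $\alpha$-edge. The algebras of an enriched monad have cotensors, which are formed in the base. So $[\Gamma,UX]$ underlies an algebra $EX$, naturally in $X$, and evaluation gives a monomorphism $EX\to X^n$. The points of $U(EX)$ are the $\alpha$-edges of $UX$.

The functor $E$ is accessible and preserves limits. Therefore the set of elements of the subgroup $EX\le X^n$ is a representable functor of $X$. That is, there are $H\in\mathscr K$ and $x_1,\dots,x_n\in H$ such that
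$$h\mapsto(h(x_1),\dots,h(x_n))$$
is a bijection $\mathscr K(H,X)\to EX$ for every $X$.

Let $H_0$ be the subgroup generated by the $x_i$. The two injections $H\to H*_{H_0}H$ agree on the $x_i$. Hence they coincide, and so $H_0=H$.

Write $x\mapsto x'$ and $x\mapsto x''$ for the two injections $H\to H*H$. Since $E(H*H)$ is a subgroup, there is a homomorphism $\Delta\colon H\to H*H$ with $\Delta(x_i)=x_i'x_i''$. We now argue as in Kan's theorem that cogroups in groups are free. Take a non-empty reduced word in the distinct non-identity elements among the $x_i$, and apply $\Delta$. Adjacent letters from the same factor merge only into $(xy^{-1})''$ or $(x^{-1}y)'$ with $x\ne y$. The result is a non-empty alternating word of non-identity letters, and so it is not $1$. Thus $H$ is free on these elements.

It follows that $EX\le X^n$ is defined by equations of the forms $x_i=x_j$ and $x_i=1$. Since $U$ preserves limits, the $\alpha$-edges of $UX$ are defined by the same equations, with $1$ read as the base point given by $U(1\to X)$. This holds for all $\alpha$. Consequently every base-point-preserving map $UX\to UY$ is a morphism.

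In particular, congruence modulo $2$, as an equivalence relation $R\rightrightarrows\mathbb Z$, is $U$-contractible. Its coequalizer in $\mathscr K$ is the trivial group, and $U$ preserves it. So $UR$ relates all points of $U\mathbb Z$. Hence $U$ maps the proper inclusion $R\to\mathbb Z\times\mathbb Z$ to a base-point-preserving bijection, which is an isomorphism. This contradicts conservativity. ∎

## D Details for Section 5

**Proof of Theorem 5.2.** The implications (1)⇒(2)⇒(3) are trivial. For (4)⇒(1), apply Proposition 4.2 with $Z=0$, and then the pointed case of Theorem 4.6.

(3)⇒(4): Let $U\colon\mathbf{Test}\to\mathscr C$ be monadic. Define $\iota\colon\mathbf{Sub}_*\to\mathbf{Test}$ by taking $\theta$ to be the inclusion. It preserves limits and directed colimits, so $U\iota$ is a right adjoint. We show that $U\iota$ is sensitive.

Let $D=\{0,v,w\}$, with $P=Q=\{0,v\}$ and $\theta(v)=w$. Let $c\colon\iota B_0\to D$ send $\mathsf p$ and $\mathsf q$ to $v$. A morphism from $\iota B_0$ that identifies $\mathsf p$ and $\mathsf q$ sends them to a loop. It therefore factors uniquely through $c$. So $c$ is the coequalizer of $\iota R_0\rightrightarrows\iota B_0$.

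Suppose that this pair is $U$-contractible. Then $Uc$ is a split epimorphism. As $U$ is faithful and preserves pullbacks, every pullback of $c$ is then an epimorphism. But the pullback of $c$ along the subobject $\{0,w\}\to D$ is $\{0\}\to\{0,w\}$. This is not epic, since the identity and the zero endomorphism of $\{0,w\}$ agree on it. ∎

**Proof of Theorem 5.4.** Let $W$ be a right adjoint from $\mathbf{Sub}_*$ to the category in question, represented by $G$, $G_\alpha$ and $\delta_k$ as in Remark 3.2. By Theorem 5.2, it suffices to show that $W$ is not sensitive.

The *support* of $x\colon G\to B_0$ is the set $\{i\mid x(i)\ne0\}$. The basic relation is the kernel pair of the morphism from $B_0$ onto two loops that identifies $\mathsf p$ and $\mathsf q$. So $WR_0$ is the substructure of $WB_0\times WB_0$ on the pairs with equal support. We thus need an endomorphism $\rho$ of $WB_0$ such that $\rho(x)$ has the same support as $x$ and depends only on that support. We use repeatedly that a morphism into $B_0$ sends every loop to $0$.

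(1) Put
$$\rho(x)(i)=\begin{cases}0& x(i)=0,\\ \mathsf p& x(i)\ne0\text{ and }i\in P,\\ \mathsf q& x(i)\neq0\text{ and } i\notin P.\end{cases}$$
Then $\rho(x)\colon G\to B_0$ is a morphism, since the support of $x$ contains no loop. It remains to show that $\rho$ preserves $\alpha$-edges.

By reflexivity, $\mathsf{id}_G$ is a loop of $WG$. So there is $r\colon G_\alpha\to G$ with $r\cdot\delta_k=\mathsf{id}$ for all $k$. Given $y\colon G_\alpha\to B_0$, define
$$y'(\delta_k(i))=\rho(y\cdot\delta_k)(i),$$
and let $y'$ agree with $y$ outside the images of the $\delta_k$. This is well defined, because $\delta_k(i)=\delta_l(j)$ implies $i=j$.

Let $h=\delta_k(i)$ with $y(h)\ne0$. If $h\in P$, then $i=r(h)\in P$, so $y'(h)=\mathsf p$. If $h\in Q$, then $h\notin P$, hence $i\notin P$, so $y'(h)=\mathsf q$. Thus $y'$ is a morphism. It witnesses that the $\rho(y\cdot\delta_k)$ form an $\alpha$-edge.

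(2) Write $G_r$ for $G_{\alpha_r}$. Apply the axioms to the $\alpha_r$-edge $(\delta_1,\delta_2)$ of $WG_r$. This gives two facts.

- **(a)** By symmetry, some endomorphism of $G_r$ interchanges $\delta_1$ and $\delta_2$. Hence $\delta_1(i)\in P$ iff $\delta_2(i)\in P$, and likewise for $Q$.
- **(b)** For $r\le r'$, there is a morphism $G_{r'}\to G_r$ commuting with $\delta_1$ and $\delta_2$. For $r=r'$ it is the identity.

Let $\Omega$ be the set of pairs $(S,i)$ where $S$ is the support of a point of $WB_0$ and $i\in S$. Consider a morphism $y\colon G_r\to B_0$ and a point $h\in G_r$ with $y(h)\ne0$. Let $S_k$ be the support of $y\cdot\delta_k$. If the set
$$\{(S_k,i)\mid k\in\{1,2\},\ \delta_k(i)=h\}\subseteq\Omega$$
is non-empty, we call it a *cell* with *level* $r$ and *centre* $h$. It is a *$P$-cell* if $h\in P$, and a *$Q$-cell* if $h\in Q$. A centre is never a loop.

We claim that no finite sequence of cells in which consecutive cells overlap contains both a $P$-cell and a $Q$-cell. Given such a sequence, let $r$ be its least level, which exists because $L$ is a chain. Map all centres to $G_r$ by (b). If two cells share $(S,i)$, then the images of their centres lie in $\{\delta_1(i),\delta_2(i)\}$. So by (a), the images of all centres agree as to membership in $P$ and in $Q$. If the sequence contained a $P$-cell and a $Q$-cell, all these images would be loops. This is impossible, since the centre of a cell of level $r$ is its own image. The claim follows.

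Colour an element of $\Omega$ with $\mathsf p$ if a finite sequence of overlapping cells connects it to a $P$-cell, and with $\mathsf q$ otherwise. Then all cells are monochromatic, $P$-cells have colour $\mathsf p$, and $Q$-cells have colour $\mathsf q$. For $x$ with support $S$, let $\rho(x)(i)$ be the colour of $(S,i)$ if $i\in S$, and $0$ otherwise.

The pair $(x,x)$ is an $\alpha_\top$-edge, so $(S,i)$ lies in a cell with centre $\delta_1(i)$. This cell is a $P$-cell if $i\in P$, and a $Q$-cell if $i\in Q$. Hence $\rho(x)$ is a morphism.

Finally, given $y\colon G_r\to B_0$, let $y'(h)$ be the colour of the cell determined by $y$ and $h$ if there is one, and let $y'(h)=y(h)$ otherwise. Then $y'$ is a morphism and $y'\cdot\delta_k=\rho(y\cdot\delta_k)$. So $\rho$ preserves edges. ∎

**Proof of Corollary 5.5.** 'Only if' is Theorem 5.4. For 'if', equip an object $(X,P,Q)$ of $\mathbf{Sub}_*$ with
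$$d(x,y)=\begin{cases}0& x=y\in P\cap Q,\\ \tfrac12& (x,y)\in P\times Q\text{ and }x\ne y,\\ 1&\text{otherwise.}\end{cases}$$
Each relation $d(x,y)\le r$ is the diagonal of $P\cap Q$, or $P\times Q$, or $X\times X$. All three are transitive, so both triangle inequalities hold. Separation holds as well. By Remark 3.2, we obtain a right adjoint.

This right adjoint is sensitive. In $B_0$ we have $d(\mathsf p,\mathsf q)=\frac12$, so the representative of $\{\mathsf p,\mathsf q\}$ under a selector would have self-distance at most $\frac12$. But $d(\mathsf p,\mathsf p)=d(\mathsf q,\mathsf q)=1$. ∎

**Proof of Theorem 5.6.** (1) Suppose that $U$ is a monadic functor from torsion abelian groups to $\mathscr C$, represented by $G$, $G_r$ and $\delta_1,\delta_2$ as in Remark 3.2.

The relation $\alpha_r$ on $\hom(G,X)$ is a subgroup of $\hom(G,X)^2$ containing the diagonal. So $x$ and $y$ are $\alpha_r$-related iff $x-y$ lies in the subgroup
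$$N_r(X)=\{x\mid\alpha_r(x,0)\}.$$
This subgroup is the image of the map $\hom(G_r/\delta_2G,X)\to\hom(G,X)$ induced by $\delta_1$. That map is injective for all $X$, so $G\to G_r/\delta_2G$ is surjective. Hence $N_r(X)$ consists of the homomorphisms vanishing on a fixed subgroup of $G$.

Fix a prime $p$. Let $B$ be the Prüfer $p$-group, and let $m\colon B\to B$ be multiplication by $p$. Give $\hom(G,B)$ the topology of pointwise convergence, with $B$ discrete. The subgroups $N_r=N_r(B)$ are closed and form a chain. The non-empty fibres of $Um$ are the cosets of $K=\hom(G,\ker m)$. They are compact, since $\ker m$ is finite.

We choose a representative in each coset of $K$ by transfinite recursion, such that any two representatives $x,x'$ satisfy
$$x-x'\in N_r+K\ \Longrightarrow\ x-x'\in N_r\qquad\text{for all }r\in L. \tag{D.1}$$
Let $C$ be the next coset. Consider all non-empty sets $C\cap(x+N_r)$, where $r\in L$ and $x$ is a representative already chosen. Take two of them, given by $(x,r)$ and $(x',r')$ with $r\le r'$. Then $x-x'\in N_{r'}+K$, so $x-x'\in N_{r'}$ by (D.1). Hence the first set is contained in the second. These sets thus form a chain of non-empty closed subsets of the compact set $C$. Any point of $C$ lying in all of them serves as the representative of $C$.

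By (D.1), the map sending each element to the representative of its coset is non-expansive. It is therefore a selector for the kernel pair of $Um$. Since $m$ is the coequalizer of its kernel pair, Beck's theorem shows that $Um$ is a split epimorphism.

So every homomorphism $G\to B$ is divisible by $p$, and hence kills all elements of order $p$. As $B$ is an injective abelian group, $G$ has no elements of order $p$. This holds for every prime, so $G=0$. But then $U$ is not faithful, a contradiction.

(2) Let $\mathscr K$ be additive and locally presentable. By Theorem 5.2 and Example 4.4, there is a monadic functor $\Phi\colon\mathscr K\to\mathbf{Sub}_*$. It preserves finite products. So each $\Phi X$ is an abelian group with the base point as zero, the sets $P$ and $Q$ are subgroups, and each $\Phi f$ is additive. Put $\|0\|=\bot$, and for $x\neq0$ put
$$\|x\|=\begin{cases}a\wedge b& x\in P\cap Q,\\ a& x\in P\setminus Q,\\ b& x\in Q\setminus P,\\ a\vee b&\text{otherwise.}\end{cases}$$
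The ball $\{x\mid\|x\|\le r\}$ is one of the subgroups $0$, $P\cap Q$, $P$, $Q$, $\Phi X$, and which one depends only on $r$. For $r=a$ it is $P$, and for $r=b$ it is $Q$.

Therefore $d(x,y)=\|x-y\|$ is ultrametric, and it defines a functor $\Psi\colon\mathscr K\to\mathscr C$. By Remark 3.2, $\Psi$ is a right adjoint. It is conservative, because $\Phi$ is conservative and $P,Q$ can be recovered from $d$ and $0$.

Let $f,g\colon X'\to X$ be $\Psi$-contractible via $\tau$. The map $\tau'=\tau-\tau(0)$ is non-expansive and fixes $0$, so it is a morphism of $\mathbf{Sub}_*$. Since $\Phi f(\tau(0))=0$, we have $\Phi f\cdot\tau'=\mathsf{id}$. Subtracting the constant $\Phi g(\tau(0))$ from both sides of the second contraction equation gives
$$\Phi g\cdot\tau'\cdot\Phi f=\Phi g\cdot\tau'\cdot\Phi g .$$
So the pair is $\Phi$-contractible, and $\Phi$ maps its coequalizer $c\colon X\to Y$ to a split coequalizer.

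In particular, $\Phi c$ is a coequalizer of the underlying maps of sets, and it maps each ball onto the corresponding ball. Thus every $\alpha_r$-edge of $\Psi Y$ is the image of an $\alpha_r$-edge of $\Psi X$. It follows that $\Psi c$ is a coequalizer of $\Psi f$ and $\Psi g$ in $\mathscr C$. By Beck's theorem, $\Psi$ is monadic. ∎
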